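\documentclass[reqno, a4paper, 11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[hmargin=2.75cm, vmargin=2.75cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{propx}{Proposition}
\renewcommand{\thepropx}{\Alph{propx}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bg}{\bar{g}}
\newcommand{\hh}{\hat{h}}
\newcommand{\ox}{\overline{X}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\tni}{\textnormal{II}}
\newcommand{\Weyl}{\textnormal{Weyl}}
\newcommand{\Id}{\textnormal{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\allowdisplaybreaks
\numberwithin{equation}{section}

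\begin{document}
\title[Prescribed fractional scalar curvature: a short proof]{A short proof of Kim's existence theorem for metrics with prescribed fractional scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Kim solved the prescribed fractional scalar curvature problem on the conformal infinity of an asymptotically hyperbolic manifold under four geometric conditions.
We give a short proof that treats the four conditions at once and yields the same constants.
The test function is the standard bubble composed with a volume-preserving shear, and its energy is given by a single formula.
We also show that the point of negative mean curvature in the first condition cannot be placed arbitrarily.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to give a short and self-contained proof of the main existence theorem of Kim \cite[Theorem 1.2]{Kim} on the prescribed fractional scalar curvature problem.

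\medskip
Let $(X^{n+1}, g^+)$ be a connected asymptotically hyperbolic manifold with conformal infinity $(M^n, [\hh])$.
Let $\rho$ be the geodesic defining function of $\hh$, so that $\bg = \rho^2 g^+$ is a smooth metric on the compact manifold $\ox$ and equals $d\rho^2 + h_\rho$ near $M$, with $h_0 = \hh$.
For $\ga \in (0,1)$ and $n > 2\ga$ we put
\[a = 1-2\ga, \qquad m = \frac{n-2\ga}{2}, \qquad p = \frac{2n}{n-2\ga}.\]
The fractional conformal Laplacian $P^{\ga}_{\hh}$ of Graham and Zworski \cite{GZ} obeys
\begin{equation}\label{eq-cc}
P^{\ga}_{v^{2/m}\hh}\, u = v^{1-p} P^{\ga}_{\hh}(vu) \quad \text{for } u, v \in C^{\infty}(M),\ v > 0.
\end{equation}
A function $f$ is therefore the fractional scalar curvature of a metric in $[\hh]$ when one can solve
\begin{equation}\label{eq-ps}
P^{\ga}_{\hh} u = f u^{p-1}, \quad u > 0 \quad \text{on } M.
\end{equation}
The fractional Yamabe constant $\Lambda^{\ga}(M,[\hh])$ is the infimum of $\int_M u P^{\ga}_{\hh} u$ over $\|u\|_{L^p(M)} = 1$.

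\medskip
The local models of \eqref{eq-ps} are the prescribed scalar curvature problem, studied variationally by Escobar and Schoen \cite{ES},
and the prescribed mean curvature problem of Escobar \cite{Es}, recently revisited by Shen and Sheng \cite{SS}.
On the round sphere, \eqref{eq-ps} was investigated by Jin, Li and Xiong \cite{JLX}.
For constant $f$ it is the fractional Yamabe problem, for which existence results were obtained by Gonz\'alez and Qing \cite{GQ}, Gonz\'alez and Wang \cite{GW}, and Kim, Musso and Wei \cite{KMW}.
Kim \cite{Kim} extended the results of \cite{KMW} to nonconstant $f$, which may change sign.

To state his theorem, let $\tni = -\frac12 \pa_\rho h_\rho|_{\rho=0}$ and $H = \frac1n \tr_{\hh} \tni$ be the second fundamental form and the mean curvature of $M$,
let $\Weyl$ be the Weyl tensor of $\hh$, and let $R_{\rho\rho;\rho}[\bg]$ be the purely normal component of the covariant derivative of the Ricci tensor of $\bg$.
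With $R[\,\cdot\,]$ denoting scalar curvature, set
\[S = R[g^+] + n(n+1).\]

\begin{thm}[Kim \cite{Kim}]\label{thm-main}
Let $\ga \in (0,1)$ and suppose that
\begin{equation}\label{eq-hyp}
\lambda_1(-\Delta_{g^+}) > \frac{n^2}{4} - \ga^2 \quad \text{and} \quad \Lambda^{\ga}(M,[\hh]) > 0,
\end{equation}
where $\lambda_1$ is the bottom of the $L^2$-spectrum.
Let $f \in C^{\infty}(M)$ and $y \in M$ satisfy $f(y) = \max_M f > 0$.
There are constants $c^1_{n,\ga}, c^2_{n,\ga} > 0$, depending only on $n$ and $\ga$, such that \eqref{eq-ps} is solvable in each of the following cases:
\begin{enumerate}
\item[(A)] $n \ge 2$, $\ga < \frac12$ and $H(y) < 0$;
\item[(B)] $n \ge 4$, $S = o(\rho^2)$ and $-\Delta_{\hh} f(y) < c^1_{n,\ga}\, f(y) \|\tni(y)\|^2$;
\item[(C)] $n > 3+2\ga$, $M$ is umbilic, $S = o(\rho^2)$, $\Delta_{\hh} f(y) = 0$ and $R_{\rho\rho;\rho}[\bg](y) < 0$;
\item[(D)] $n > 4+2\ga$, $M$ is umbilic, $S = o(\rho^4)$, $\Delta_{\hh} f(y) = 0$ and
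$-\Delta_{\hh}^2 f(y) < c^2_{n,\ga}\, f(y) \|\Weyl(y)\|^2$.
\end{enumerate}
\end{thm}

\begin{rmk}
(1) As in \cite{Kim}, \emph{solvable} means that the extension problem has a positive weak solution; see \eqref{eq-weak}.
The smoothness of solutions, the end-point dimensions and the Poincar\'e--Einstein case are separate theorems of \cite{Kim} and are not considered here.

\medskip \noindent
(2) Our constants are given in \eqref{eq-const}. They coincide with those of \cite{Kim}; see Remark \ref{rmk-const}.

\medskip \noindent
(3) The wording of (A) in \cite{Kim} asks only that $H$ be negative somewhere, but the proof given there uses $H(y) < 0$ at a maximum point $y$ of $f$.
We have stated (A) accordingly. Proposition \ref{prop-ex} shows that the literal wording is false.
\end{rmk}

The proof in \cite{Kim}, which is the only one we know of, has two parts.
An existence criterion is derived by subcritical approximation, using blow-up analysis, H\"older estimates and the classification of entire solutions.
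The criterion is then checked by means of four separate energy expansions taken from \cite{KMW}.
The last of these rests on the fourth order expansion of the metric due to Marques \cite{Ma1} and on a list of identities for second derivatives of the curvature of $\bg$.

We use none of these tools. Our main simplification is to test with
\[U_\ep(x,t) = (\chi W_\ep)\big(e^{-\theta t^j A}x,\, t\big),\]
where $\chi W_\ep$ is a truncated bubble, $t = \rho$ and $A$ is a trace-free matrix.
The shear preserves volume and fixes $M$, so after a change of variables only first derivatives of a function radial in $x$ occur.
The metric then enters through two spherical means, which are related by the Gauss equation.
The outcome is one formula, \eqref{eq-G}, for all four cases, and its sign follows from one identity for the Bessel function $K_\ga$.

To first order in $A$, the shear reproduces the additive corrections of \cite{KMW}, which were adapted from Marques \cite{Ma2} and Almaraz \cite{Al}.
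Corrections generated by vector fields go back to Brendle \cite{Br}; see also \cite{SS}.
The use of the Fourier transform for integrals of the bubble comes from \cite{GQ}.
We prove the existence criterion by the classical direct method of Brezis and Lieb \cite{BL}, followed by a barrier argument.
Apart from textbook facts, the proof relies only on Propositions \ref{prop-ext}, \ref{prop-sob} and \ref{prop-LP} below.

\medskip
Section \ref{sec-pre} collects what we need about the energy, the bubble and the metric.
Section \ref{sec-cri} contains the existence criterion, and Section \ref{sec-ex} verifies it and proves Theorem \ref{thm-main}.
Appendix \ref{sec-app}, on which the proof does not depend, gives the example concerning (A).

\medskip \noindent \textbf{Notations.}

\medskip \noindent - We set $k = 1, 2, 3, 4$ in cases (A), (B), (C), (D), respectively, and $j = \lceil k/2 \rceil$. In every case
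\begin{equation}\label{eq-k}
2\ga < k < n-2\ga.
\end{equation}

\noindent - Points of $\mr^{n+1}_+$ are written $z = (x,t)$, with $x = r\omega$ and $|\omega| = 1$. The mean over $\omega$ is denoted by $\langle\, \cdot\, \rangle$.
Repeated indices are summed from $1$ to $n$, and $\Delta = \dv \nabla$.

\medskip \noindent - Integrals over $X$ and $M$ refer to $dv_{\bg}$ and $dv_{\hh}$. An integral without a domain is over $\mr^{n+1}_+$.
The trace on $M$ of a function $U$ is denoted by $u$.

\section{Preliminaries}\label{sec-pre}
\subsection{The extension problem and its energy}
We assume \eqref{eq-hyp}, and that $\ga < \frac12$ or $H = 0$ on $M$.
The latter holds in cases (B)--(D), by \eqref{eq-S} below.
Near $M$ we write $t = \rho$ and, in local coordinates, $e^{\phi} = \sqrt{\det h_t}$, so that $\phi_t = -nH$ on $M$. Define
\[E = \rho^{m-n-1}\big(-\Delta_{g^+} - m(n-m)\big)\rho^m, \qquad I(U) = \int_X \big(\rho^a |\nabla U|_{\bg}^2 + EU^2\big),\]
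and let $I(\cdot,\cdot)$ be the associated bilinear form. Near $M$ we have $E = -m t^{a-1}\phi_t$. Hence we can fix $\beta \in (0,1)$ with
\begin{equation}\label{eq-beta}
\rho^a + |E| = o(\rho^{\beta-1}) \quad \text{as } \rho \to 0.
\end{equation}

Let $\mch$ be the weighted Sobolev space with norm $\|U\|^2 = \int_X \rho^a(|\nabla U|_{\bg}^2 + U^2)$.
Recall that $C^{\infty}(\ox)$ is dense in $\mch$, that the trace map $\mch \to L^p(M)$ is bounded, and that its kernel is the closure of $C_c^{\infty}(X)$.
The Cauchy--Schwarz inequality along normal lines gives $\|U(\cdot,t) - u\|_{L^2(M)} \le Ct^{\ga}\|U\|$.
Together with Rellich's theorem in the interior, this shows that
\begin{equation}\label{eq-cpt}
\text{the maps } \mch \to L^2(M) \text{ and } \mch \to L^2(X; \rho^{\beta-1}) \text{ are compact.}
\end{equation}

\begin{propx}[Chang, Gonz\'alez \cite{CG}]\label{prop-ext}
There is a constant $\kappa = \kappa_\ga > 0$ such that every $u \in C^{\infty}(M)$ has an extension $U_u \in C^{\infty}(\ox) + \rho^{2\ga} C^{\infty}(\ox)$ with
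\[-\dv_{\bg}(\rho^a \nabla U_u) + EU_u = 0 \quad \text{in } X, \qquad -\kappa \lim_{\rho \to 0} \rho^a \pa_\rho U_u = P^{\ga}_{\hh} u \quad \text{on } M.\]
\end{propx}

Accordingly, \eqref{eq-ps} is called solvable if there is $U \in \mch$, positive in $X$ and on $M$, such that
\begin{equation}\label{eq-weak}
\kappa I(U,\Phi) = \int_M f u^{p-1}\Phi \quad \text{for all } \Phi \in \mch.
\end{equation}
We look for $U$ as a minimizer for
\[\Theta(f) = \inf\Big\{ I(U) : U \in \mch,\ \int_M f|u|^p = 1 \Big\}.\]
The next lemma is a form of the Dirichlet principle; compare Case \cite{Cs}.

\begin{lemma}\label{lemma-coer}
The form $I$ is coercive on $\mch$. If $\max_M f > 0$, then $\Theta(f)$ is positive and does not depend on the representative of $[\hh]$.
\end{lemma}
\begin{proof}
For $V \in C_c^{\infty}(X)$, integration by parts and \eqref{eq-hyp} give
\[I(V) = \int_X \big(|\nabla(\rho^m V)|_{g^+}^2 - m(n-m)(\rho^m V)^2\big)\, dv_{g^+} \ge c\int_X \rho^a V^2\]
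with $c > 0$. So $I(V) > 0$ for every nonzero $V \in \mch$ with zero trace. For $U \in C^{\infty}(\ox)$, Proposition \ref{prop-ext} yields
\[\kappa I(U) = \kappa I(U_u) + \kappa I(U-U_u) \ge \kappa I(U_u) = \int_M uP^{\ga}_{\hh}u.\]
Thus $\kappa\Theta(f)$ is the infimum of $\int_M uP^{\ga}_{\hh}u$ over smooth $u$ with $\int_M f|u|^p = 1$, which is conformally invariant by \eqref{eq-cc}.
By density, $\kappa I(U) \ge \Lambda^{\ga}(M,[\hh])\|u\|_{L^p}^2$ on all of $\mch$. Hence $\Theta(f) > 0$ and $I$ is positive definite.
Since $I$ differs from $\|\cdot\|^2$ by a compact form, by \eqref{eq-beta} and \eqref{eq-cpt}, it is coercive.
\end{proof}

\subsection{Bubbles}
Let $w = (1+r^2)^{-m}$, and let $W(\cdot,t)$ be the convolution of $w$ with the Poisson kernel $c_{n,\ga}\, t^{2\ga}|z|^{-n-2\ga}$, which has unit mass. Put $W_\ep = \ep^{-m}W(\cdot/\ep)$.

\begin{propx}[Lieb \cite{Li}, Caffarelli, Silvestre \cite{CS}; see \cite{GQ}]\label{prop-sob}
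The best constant $\Lambda_0$ in
\begin{equation}\label{eq-sob}
\Lambda_0 \|V(\cdot,0)\|_{L^p(\mr^n)}^2 \le \int t^a|\nabla V|^2
\end{equation}
is attained by $W$. Moreover, $\dv(t^a\nabla W) = 0$ and $-\lim_{t \to 0} t^aW_t = c\,w^{p-1}$ for some $c > 0$.
\end{propx}

We set $I_* = \int t^a|\nabla W|^2$ and
\[J_0 = \int t^{a+k-2}W^2, \quad J_1 = \int t^{a+k}W_r^2, \quad J_2 = \frac{1}{n+2}\int t^{a+k-2}r^2W_r^2, \quad J_3 = \int t^a r^2W^2.\]
The integral $J_3$ is used only for $k = 4$. Error terms will be measured by
\[\mce(V) = |\nabla V|^2 + |z|^{-2}V^2 \quad \text{if } k \ge 2, \qquad \mce(V) = |\nabla V|^2 + (t|z|)^{-1}V^2 \quad \text{if } k = 1.\]

\begin{lemma}\label{lemma-bubble}
We have $\int t^a|z|^k\mce(W) < \infty$. Furthermore,
\begin{equation}\label{eq-J}
J_1 = k\sigma_k J_0 \quad \text{and} \quad J_2 = \frac{n(n-k)+4\sigma_k}{4(n+1-k)}\, J_0, \quad \text{where } \sigma_\ell := \frac{\ell^2-4\ga^2}{4(\ell+1)}.
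\end{equation}
\end{lemma}
\begin{proof}
Split the Poisson integral into the parts $|x'| < |z|/2$, where the kernel is $O(|z|^{-n})$, and $|x'| \ge |z|/2$, where $w(x') = O(|z|^{-2m})$. This gives $W \le C(1+|z|)^{-2m}$.
Testing the equation of $W$ with $\eta^2W$ gives
$\int t^a\eta^2|\nabla W|^2 \le 4\int t^a|\nabla\eta|^2W^2 + C\int_{\mr^n}\eta^2w^p$.
Hence the integral of $t^a\mce(W)$ over $\{R < |z| < 2R\}$ is $O(R^{-2m})$ for $R \ge 1$. As $k < 2m$, the first claim follows.

Let $K = K_\ga$ be the modified Bessel function of the second kind.
For $\ell > 2\ga$, let $\psi_\ell(u)$ be the multiple of $e^{\ell u/2}K(e^u)$ with unit norm in $L^2(\mr)$.
It decays exponentially at both ends, as does its derivative, and Bessel's equation reads
\[\psi_\ell'' - \ell\psi_\ell' + \big(\tfrac{\ell^2}{4} - \ga^2\big)\psi_\ell = e^{2u}\psi_\ell.\]
Testing with $\psi_\ell$ and with $\psi_\ell'$ gives $\|\psi_\ell'\|_2^2 + \|e^u\psi_\ell\|_2^2 = \frac{\ell^2}{4} - \ga^2$ and $\ell\|\psi_\ell'\|_2^2 = \|e^u\psi_\ell\|_2^2$. Therefore
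\[\|\psi_\ell'\|_2^2 = \sigma_\ell, \qquad \|e^u\psi_\ell\|_2^2 = \ell\sigma_\ell.\]

The Fourier transform of $(1+r^2)^{-n/2 \pm \ga}$ is a multiple of $s^{\mp\ga}K(s)$, where $s$ is the length of the frequency.
So the Fourier transform $\widehat{W}$ of $W$ in $x$ is a multiple of $t^{\ga}K(ts)K(s)$.
Put $ts = e^u$ and $s = e^v$. By Plancherel's theorem, a multiple of the map $V \mapsto t^{k/2-\ga}s^{n/2}\widehat{V}$ is an isometry from the functions in $L^2(t^{a+k-2}dz)$ that are radial in $x$ into $L^2(du\,dv)$.
By \eqref{eq-k}, it sends $W$ to $\Psi = J_0^{1/2}\psi_k(u)\psi_{n-k}(v)$, and it sends $rW_r$ to $-(\frac n2 + \pa_u + \pa_v)\Psi$.
Since $\Psi$, $\pa_u\Psi$ and $\pa_v\Psi$ are mutually orthogonal, we obtain
\[J_1 = \|e^u\Psi\|_2^2 = k\sigma_kJ_0, \qquad (n+2)J_2 = \big(\tfrac{n^2}{4} + \sigma_k + \sigma_{n-k}\big)J_0.\]
Substituting $4(n+1-k)\sigma_{n-k} = n(n-2k) + 4(k+1)\sigma_k$ gives \eqref{eq-J}.
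\end{proof}

\subsection{The metric near the boundary}
We use conformal normal coordinates on $M$. For $n = 2$ these are the Euclidean coordinates of a representative that is flat near $y$.

\begin{propx}[Lee, Parker {\cite[Theorem 5.1]{LP}}]\label{prop-LP}
Given $y \in M$, there is a metric in $[\hh]$ whose determinant is $1+O(r^5)$ in its normal coordinates at $y$.
Its Ricci tensor vanishes at $y$, and its scalar curvature satisfies $R = O(r^2)$ and $\Delta R(y) = -\frac16\|\Weyl(y)\|^2$.
\end{propx}

We scale this metric so that it agrees with $\hh$ at $y$.
In the next lemma, $t$, $h_t$ and $\phi$ refer to this representative, $x$ denotes its normal coordinates, and
\[B(x,t) = h_t^{-1}(x) - h_0^{-1}(x).\]

\begin{lemma}\label{lemma-metric}
In each of the cases \textnormal{(A)--(D)}, $t^{-j}B$ is smooth, and so is $t^{-1}\phi_t$ if $k \ge 2$.
Define the symmetric matrix $A$ by $B = 2t^jA + O(t^j|z|)$ if $k$ is even, and put $A = 0$ if $k$ is odd. Then $\tr A = 0$.
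Moreover, there are numbers $b$, $D$ and a quadratic form $q(x)$ such that, with $L = \Delta q$,
\begin{gather}
\phi = bt^k + t^2q(x) + O(|z|^{k+1}), \label{eq-phi}\\
\langle B(r\omega,t)\,\omega\cdot\omega\rangle = \frac2n\big(|A|^2 - b\big)t^k + \frac{D-L}{n(n+2)}\,t^2r^2 + O(|z|^{k+1}), \label{eq-B}\\
2k(n+1-k)\,b = S_k + j^2|A|^2 + D + 2L. \label{eq-b}
\end{gather}
Here $S_k$ is the value of $\rho^{-k}S$ at $y$. We have $q = 0$ and $D = 0$ for $k \le 3$, and
\begin{equation}\label{eq-data}
\begin{aligned}
&\textnormal{(A)}\ \ S_1 = -2n^2H(y), &\quad &\textnormal{(B)}\ \ S_2 = 0,\quad |A| = \|\tni(y)\|,\\
&\textnormal{(C)}\ \ S_3 = -(n-2)R_{\rho\rho;\rho}[\bg](y), &\quad &\textnormal{(D)}\ \ S_4 = 0,\quad L = \frac{\|\Weyl(y)\|^2}{24(n-1)}.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
For any representative, the conformal transformation law gives $S = 2nt\phi_t + t^2R[\bg]$. By the Gauss and Riccati equations,
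\begin{equation}\label{eq-S}
S = 2nt\phi_t + t^2\Big(R[h_t] - 2\phi_{tt} - \phi_t^2 - \tfrac14|\pa_th_t|^2\Big), \qquad R_{\rho\rho}[\bg] = -\phi_{tt} - \tfrac14|\pa_th_t|^2.
\end{equation}
Let $\phi_\ell(x)$ and $B_\ell(x)$ be the coefficients of $t^\ell$ in $\phi$ and $B$, and compare powers of $t$ in \eqref{eq-S}.
The coefficient of $t$ in $S$ is $2n\phi_1 = -2n^2H$. If $k \ge 2$, then $S = o(t^2)$, so
\[\phi_1 = H = 0 \quad \text{and} \quad 4(n-1)\phi_2 = \|\tni\|^2 - R[h_0] \quad \text{on } M.\]
If $k \ge 3$, then $\tni = 0$ and $h_t = h_0 + O(t^2)$, and the coefficient of $t^3$ in $S$ is $6(n-2)\phi_3 = -(n-2)R_{\rho\rho;\rho}[\bg]$.
Our change of representative multiplies $\rho$ by a smooth positive function that equals $1$ at $y$.
It therefore preserves umbilicity, the decay of $S$, the number $S_k$, and the norms at $y$ of $\Weyl$ and of the trace-free part of $\tni$.

Now use Proposition \ref{prop-LP}. We have $\phi_0 = O(r^5)$, and $\phi_2 = O(r^2)$ if $k \ge 3$.
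Put $b = \phi_k(0)$, and for $k = 4$ let $q$ be the quadratic part of $\phi_2$.
This proves \eqref{eq-phi} and \eqref{eq-data}, and also \eqref{eq-b} for $k \le 3$.
At $x = 0$ we have $-2\phi = \log\det(\Id + B) = \tr B - \frac12|B|^2 + O(|B|^3)$. Hence $\tr A = 0$ and
\[\tr B(0,t) = 2\big(|A|^2 - b\big)t^k + O(t^{k+1}).\]
Odd moments of $\omega$ vanish, $\langle\omega_i\omega_l\rangle = \frac{\delta_{il}}{n}$, and
$\langle\omega_i\omega_l\omega_\mu\omega_\nu\rangle = \frac{\delta_{il}\delta_{\mu\nu} + \delta_{i\mu}\delta_{l\nu} + \delta_{i\nu}\delta_{l\mu}}{n(n+2)}$. So Taylor's formula in $x$ gives
\[\langle B\omega\cdot\omega\rangle = \frac1n\tr B(0,t) + \frac{r^2}{2n(n+2)}\big(\Delta_x\tr B + 2\pa_i\pa_lB^{il}\big)(0,t) + O(tr^4).\]
For $k \le 3$ the second term is $O(t^jr^2) = O(|z|^{k+1})$, and \eqref{eq-B} follows.

Finally, let $k = 4$ and put $D = \pa_i\pa_lB_2^{il}(0)$. Note that $h_t = h_0 - t^2h_0B_2h_0 + O(t^3)$ and $\tr(h_0B_2) = -2\phi_2$.
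At the origin the first derivatives of $h_0$ vanish.
So do $\Delta_x(h_0)_{l\mu}$, $\pa_i\Gamma^i_{l\mu}$ and $\pa_\mu\Gamma^i_{il}$, because in normal coordinates they are multiples of the Ricci tensor at $y$.
Thus $\Delta_x\tr B_2(0) = -2L$, which proves \eqref{eq-B}, and $\nabla_i\nabla_lB_2^{il}(0) = D$.
By the first variation formula for scalar curvature, the coefficient of $t^2$ in $R[h_t](0)$ is
\[\big(-\nabla_i\nabla_lB_2^{il} + \Delta_{h_0}\tr(h_0B_2)\big)(0) = -D-2L.\]
The coefficient of $t^4$ in \eqref{eq-S} at $x = 0$ is therefore $S_4 = 8(n-3)b - D - 2L - 4|A|^2$, which is \eqref{eq-b}.
\end{proof}

\section{An existence criterion}\label{sec-cri}
The following criterion is the one used in \cite{Kim}. The sign changes of $f$ cause no difficulty in the direct proof.

\begin{prop}\label{prop-cri}
Assume \eqref{eq-hyp}, that $\ga < \frac12$ or $H = 0$, and that $\max_M f > 0$. If
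\begin{equation}\label{eq-strict}
\Theta(f) < \Theta_* := \Lambda_0\big(\max_M f\big)^{-2/p},
\end{equation}
then \eqref{eq-weak} has a solution $U \in \mch$ that is bounded below by a positive constant.
\end{prop}
\begin{proof}
\textsc{Step 1.} We claim that if $V_i \rightharpoonup 0$ in $\mch$, then
\begin{equation}\label{eq-loc}
\Lambda_0\|v_i\|_{L^p}^2 \le I(V_i) + o(1).
\end{equation}
We localize as in Aubin \cite{Au}. Given $\delta > 0$, choose finitely many smooth functions $\eta_l$ with $\sum\eta_l^2 \le 1$ on $\ox$ and $\sum\eta_l^2 = 1$ on $M$,
each supported in a chart $(x,t)$ in which $\bg$ is $\delta$-close to the Euclidean metric. By Minkowski's inequality, \eqref{eq-sob} and \eqref{eq-cpt},
\[\Lambda_0\|v_i\|_{L^p}^2 \le \Lambda_0\sum_l\|\eta_lv_i\|_{L^p}^2 \le (1+C\delta)\sum_l\int_X\rho^a|\nabla(\eta_lV_i)|_{\bg}^2 \le (1+C\delta)I(V_i) + o(1).\]
As $\delta$ is arbitrary, \eqref{eq-loc} follows.

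\medskip \noindent \textsc{Step 2.}
Let $U_i$ be a minimizing sequence for $\Theta = \Theta(f)$. By Lemma \ref{lemma-coer} and \eqref{eq-cpt}, we may assume that $U_i \rightharpoonup U$ and that $u_i \to u$ almost everywhere.
Put $V_i = U_i - U$ and $\mu = \int_M f|u|^p$.
By the Brezis--Lieb lemma \cite{BL}, $|u_i|^p - |u|^p - |v_i|^p \to 0$ in $L^1(M)$, so $\int_M f|v_i|^p \to 1-\mu$. Hence \eqref{eq-loc} gives
\[\Theta = I(U) + \lim I(V_i) \ge \Theta\,\mu_+^{2/p} + \Theta_*(1-\mu)_+^{2/p}.\]
Since $\mu_+^{2/p} + (1-\mu)_+^{2/p} \ge 1$ and $0 < \Theta < \Theta_*$, this forces $\mu = 1$. Thus $U$ is a minimizer, and so is $|U|$.
A positive multiple of $|U|$, again called $U$, solves \eqref{eq-weak}. It is smooth and positive in $X$, by interior regularity and the strong maximum principle.

\medskip \noindent \textsc{Step 3.}
Put $C_0 = \kappa^{-1}\max_M|f|$ and $Z(t) = 1 + C_0\int_0^t s^{-a}(1+s^{\beta})\,ds$. By \eqref{eq-beta},
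\[-\dv_{\bg}(t^a\nabla Z) + EZ = -C_0\beta t^{\beta-1} + o(t^{\beta-1}) \le 0\]
in a collar $\{t \le \delta\}$. Choose $\eta \in (0,1)$ with $\eta Z < U$ on $\{t = \delta\}$, and let $\Phi$ be $(\eta Z - U)_+$ in the collar and $0$ elsewhere.
At points of $M$ where $\Phi > 0$ we have $u^{p-1} \le u < \eta$. Therefore
\[I(\eta Z,\Phi) \le -C_0\eta\int_M\Phi \le I(U,\Phi).\]
So $I(\Phi) = I(\eta Z - U,\Phi) \le 0$, and $\Phi = 0$ by Lemma \ref{lemma-coer}. Hence $U \ge \eta$ in the collar.
\end{proof}

\section{Existence results}\label{sec-ex}
By Lemma \ref{lemma-coer}, we may verify \eqref{eq-strict} for the representative used in Lemma \ref{lemma-metric}.

\subsection{The energy of a sheared bubble}
Let $\chi(|z|)$ be a cut-off function with small support that equals $1$ near the origin. Define
\[U_\ep(x,t) = (\chi W_\ep)\big(e^{-\theta t^jA}x,\, t\big), \qquad \theta = \frac{J_1}{J_1 + j^2J_2}.\]

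\begin{prop}\label{prop-energy}
As $\ep \to 0$, we have $I(U_\ep) = I_* - \frac1n\mcg\,\ep^k + o(\ep^k)$, where
\begin{equation}\label{eq-G}
\mcg = S_kJ_2 + |A|^2 j^2J_2\,\frac{j^2J_2 - J_1}{j^2J_2 + J_1} + \frac L2\big(6J_2 - nJ_0 + (n-2)J_3\big),
\end{equation}
and the last term is present only for $k = 4$.
\end{prop}
\begin{proof}
Write $V = \chi W_\ep$ and substitute $x = e^{\theta t^jA}\xi$. The Jacobian is $1$, because $\tr A = 0$. In this proof $z = (\xi,t)$ and $\xi = r\omega$.
Since $V$ is radial in $\xi$,
\[\pa_tU_\ep = V_t - \theta jt^{j-1}(A\omega\cdot\omega)\,rV_r, \qquad \nabla_xU_\ep = V_r\,\zeta, \quad \text{where } \zeta = e^{-\theta t^jA}\omega.\]
We claim that
\begin{equation}\label{eq-tan}
h_t^{-1}(x)\zeta\cdot\zeta = 1 + B(\xi,t)\omega\cdot\omega - 2\theta t^jA\omega\cdot\omega + (2\theta^2 - 4\theta)t^k|A\omega|^2 + O(|z|^{k+1}).
\end{equation}
By the Gauss lemma, the symmetric matrix $h_0^{-1}(x) - \Id = O(r^2)$ annihilates $x$. This proves \eqref{eq-tan} for odd $k$, where $A = 0$.
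For $k = 2j$ we have $\zeta = x/r + O(t^j)$, so $h_0^{-1}(x)\zeta\cdot\zeta = |\zeta|^2 + O(r^2t^k)$.
Also $B(x,t) = B(\xi,t) + O(rt^k)$, because $t^{-j}B$ is smooth. Expanding $\zeta$ and using $B = 2t^jA + O(t^j|z|)$ now gives \eqref{eq-tan}.

Next we average over $\omega$. We use \eqref{eq-B}, $\langle A\omega\cdot\omega\rangle = 0$, $\langle|A\omega|^2\rangle = \frac{|A|^2}{n}$ and $\langle(A\omega\cdot\omega)^2\rangle = \frac{2|A|^2}{n(n+2)}$.
The result is $\langle|\nabla U_\ep|_{\bg}^2\rangle = |\nabla V|^2 + QV_r^2 + O(|z|^{k+1}|\nabla V|^2)$, where
\[Q = \frac2n\big((1-\theta)^2|A|^2 - b\big)t^k + \frac{2\theta^2j^2|A|^2 + D - L}{n(n+2)}\,t^{k-2}r^2.\]
The integrand of $I(U_\ep)$ is $t^ae^{\phi}\big(|\nabla U_\ep|_{\bg}^2 - mt^{-1}\phi_tV^2\big)$.
By \eqref{eq-phi}, $\phi$ vanishes to order $k$, while $|\nabla U_\ep|_{\bg}^2 = (1+O(|z|))|\nabla V|^2$ and $x = \xi + O(|z|^2)$.
So $\phi$ contributes only through the mean of its leading term, which is
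\[P = bt^k + \frac{L}{2n}\,t^2r^2.\]
More precisely, $e^{\phi} = 1+O(|z|^k)$, $\langle e^{\phi}\rangle = 1 + P + O(|z|^{k+1})$, and $\langle e^{\phi}t^{-1}\phi_t\rangle - t^{-1}P_t$ is $O(|z|^{k-1})$ for $k \ge 2$ and $O(|z|/t)$ for $k = 1$. Therefore
\[I(U_\ep) = \int t^a|\nabla V|^2 + \int t^a\big(QV_r^2 + P|\nabla V|^2 - mt^{-1}P_tV^2\big) + O\Big(\int t^a|z|^{k+1}\mce(V)\Big).\]

Now rescale $z$ by $\ep$. Then $V$ becomes $\chi(\ep|z|)W$, which equals $W$ for $|z| \le c/\ep$ and satisfies $\mce(\chi(\ep|z|)W) \le C\mce(W)$.
By Lemma \ref{lemma-bubble} and dominated convergence,
\[I(U_\ep) = I_* + \ep^kT + o(\ep^k), \qquad T = \int t^a\big(QW_r^2 + P|\nabla W|^2 - mt^{-1}P_tW^2\big).\]
We have $2t^a|\nabla W|^2 = \dv(t^a\nabla W^2)$, and both $P$ and $t^aP_t$ vanish at $t = 0$.
Integrating by parts twice, with Lemma \ref{lemma-bubble} controlling the terms at infinity, we find
\begin{align*}
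\int t^a\big(P|\nabla W|^2 - mt^{-1}P_tW^2\big) &= \frac12\int t^a\big(\Delta_z P - (n-1)t^{-1}P_t\big)W^2\\
&= -\frac{k(n-k)}{2}\,bJ_0 + \frac{L}{2n}\big(nJ_0 - (n-2)J_3\big).
\end{align*}
By \eqref{eq-J} and \eqref{eq-b}, the terms of $nT$ that contain $b$ add up to
\[-b\Big(\frac{kn(n-k)}{2}J_0 + 2J_1\Big) = -2k(n+1-k)\,bJ_2 = -\big(S_k + j^2|A|^2 + D + 2L\big)J_2.\]
Thus $D$ cancels, and
\[nT = -S_kJ_2 + |A|^2\big(2(1-\theta)^2J_1 + (2\theta^2-1)j^2J_2\big) - \frac L2\big(6J_2 - nJ_0 + (n-2)J_3\big).\]
With our choice of $\theta$, the right-hand side equals $-\mcg$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Since $y$ is a critical point of $f$, the number $\Delta_{\hh}f(y)$ depends on $\hh$ only through its value at $y$.
If this number is zero, then the Hessian of $f$ vanishes at the maximum point $y$, and hence so does the cubic Taylor term.
In that case $\Delta_{\hh}^2f(y)$ also depends only on the value of $\hh$ at $y$.
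So our change of representative does not affect the hypotheses on $f$.

The mean of $fe^{\phi}$ on $\{|x| = r,\ t = 0\}$ is $f(y) + O(r^{k+1})$ for odd $k$.
For $k = 2$ and $k = 4$ one adds $\frac{\Delta_{\hh}f(y)}{2n}r^2$ and $\frac{\Delta_{\hh}^2f(y)}{8n(n+2)}r^4$, respectively.
By the Beta integral, the averages of $r^2$ and $r^4$ with respect to $w^p dx = (1+r^2)^{-n}dx$ are $\frac{n}{n-2}$ and $\frac{n(n+2)}{(n-2)(n-4)}$.
As $U_\ep = \chi W_\ep$ on $M$ and $k < n$, we obtain
\[\int_M fU_\ep^p = f(y)\big(1 + F\ep^k + o(\ep^k)\big)\int_{\mr^n}w^p,\]
where $F = 0$ for odd $k$, and
\[F = \frac{\Delta_{\hh}f(y)}{2(n-2)f(y)} \quad \text{for } k = 2, \qquad F = \frac{\Delta_{\hh}^2f(y)}{8(n-2)(n-4)f(y)} \quad \text{for } k = 4.\]
Since $I_* = \Lambda_0\|w\|_{L^p}^2$, Proposition \ref{prop-energy} gives
\[\Theta(f) \le \frac{I(U_\ep)}{\big(\int_M fU_\ep^p\big)^{2/p}} = \Theta_*\Big(1 - \frac{\mcg + (n-2\ga)I_*F}{nI_*}\,\ep^k + o(\ep^k)\Big).\]
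By Proposition \ref{prop-cri}, it remains to check that
\begin{equation}\label{eq-final}
\mcg + (n-2\ga)I_*F > 0.
\end{equation}
Taking the integrals $J_\ell$ with $k = 2$ in the first formula and with $k = 4$ in the second, define
\begin{equation}\label{eq-const}
c^1_{n,\ga} = \frac{2(n-2)J_2(J_2-J_1)}{(n-2\ga)I_*(J_2+J_1)}, \qquad
c^2_{n,\ga} = \frac{(n-2)(n-4)\big(6J_2 - nJ_0 + (n-2)J_3\big)}{6(n-1)(n-2\ga)I_*}.
\end{equation}

\medskip \noindent \textsc{Conditions (A) and (C).}
Here $F = 0$, and $\mcg = S_kJ_2 > 0$ by \eqref{eq-data}.

\medskip \noindent \textsc{Condition (B).}
We have $n \ge 4$ and $0 < \sigma_2 < \frac13$. By \eqref{eq-J},
\[\frac{J_2}{J_0} > \frac{n(n-2)}{4(n-1)} \ge \frac23 > \frac{J_1}{J_0}.\]
So $c^1_{n,\ga} > 0$, and by \eqref{eq-data} the inequality \eqref{eq-final} is exactly the one assumed in (B).

\medskip \noindent \textsc{Condition (D).}
We have $n \ge 5$ and $\frac35 < \sigma_4 < \frac45$. By \eqref{eq-J},
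\[\frac{J_2}{J_0} > \frac{n(n-4)+2}{4(n-3)} > \frac n6 > \sigma_4 = \frac{J_1}{4J_0},\]
where the second inequality amounts to $n^2 - 6n + 6 > 0$.
Hence $c^2_{n,\ga} > 0$, and the term of $\mcg$ containing $|A|^2$ is nonnegative.
By \eqref{eq-data}, the inequality assumed in (D) implies \eqref{eq-final}. This completes the proof. \qed

\begin{rmk}\label{rmk-const}
For $k = 4$, the function $t^{1-\ga}s^{n/2-1}\widehat{W}$ is a multiple of $\psi_2(u)\psi_{n-4}(v)$, and the argument of Lemma \ref{lemma-bubble} gives
$2\sigma_2J_3 = \big(\frac{(n-2)^2}{4} + \sigma_2 + \sigma_{n-4}\big)J_0$.
In terms of the rational functions $\mathcal{M}_1$ and $\mathcal{M}_{21}$ of \cite[Section 4]{Kim}, substitution then yields
\[J_2\,\frac{J_2-J_1}{J_2+J_1} = 2n(1-\ga)\mathcal{M}_1J_0, \qquad 6J_2 - nJ_0 + (n-2)J_3 = 192\,n(n-1)(2-\ga)\mathcal{M}_{21}J_0\]
for $k = 2$ and $k = 4$, respectively.
Since $\int t^{a+k}|\nabla W|^2 = \frac{k(k-2\ga)}{2}J_0$, the constants \eqref{eq-const} are those defined by the first lines of \cite[(4.4), (4.9)]{Kim}.
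\end{rmk}

\appendix
\section{The location of the point in condition (A)}\label{sec-app}
We show that negative mean curvature at an arbitrary point does not imply solvability.
The argument combines a Pohozaev identity with approximation by a Green's function; for arguments in a similar spirit, see \cite{DL, LWZ}.

\begin{prop}\label{prop-ex}
Let $n \ge 2$ and $\ga \in (0,\frac12)$. There are an asymptotically hyperbolic metric on the ball, satisfying \eqref{eq-hyp} and with $H < 0$ somewhere,
and a smooth function $f \ge 0$, $f \not\equiv 0$, such that \eqref{eq-ps} is not solvable.
\end{prop}
\begin{proof}
For $\phi \in C_c^{\infty}(\overline{\mr^{n+1}_+}\setminus\{0\})$ vanishing on $\{t = 0\}$, let $g^+ = t^{-2}(dt^2 + e^{2\phi/n}dx^2)$.
This metric is hyperbolic near $z = \infty$, so it is an asymptotically hyperbolic metric on the ball.
Its mean curvature has the sign of $-\phi_t$, because by \eqref{eq-S} that sign does not depend on the representative.
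For functions vanishing near $\infty$, which are dense in $\mch$, the substitution $U \mapsto (\rho/t)^mU$ turns $I$ into
\[I_\phi(U) = \int t^ae^{\phi}\big(U_t^2 + e^{-2\phi/n}|\nabla_xU|^2 - mt^{-1}\phi_tU^2\big).\]
Let $I'_\phi[\psi]$ be the derivative of this form with respect to $\phi$ in the direction $\psi$, and let $G = |z|^{-2m}$. Integration by parts in $t$ gives
\[I'_0[\psi](G) = -\int\mck\psi, \qquad \mck = t^a\Big(\frac2n|\nabla_xG|^2 + 2m\ga\,t^{-2}G^2\Big) > 0.\]
Fix $\psi$ in the same class as $\phi$, with $\int\mck\psi < 0$ and with $\psi_t > 0$ at some boundary point.
Since $\mck$ is homogeneous of degree $-(n+1)-2m$,
\begin{equation}\label{eq-mass}
I'_0[z\cdot\nabla\psi](G) = -2m\int\mck\psi > 0.
\end{equation}

Take $\phi = \tau\psi$ with $\tau > 0$ small. Let $\Omega \not\ni 0$ be a compact neighborhood of the support of $\psi$, and put $\|U\|_\Omega^2 = \int_\Omega t^a(|\nabla U|^2 + t^{-1}U^2)$. Then
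\begin{equation}\label{eq-pert}
\|U\|_\Omega^2 \le CI_0(U), \qquad |(I_\phi - I_0)(U,V)| \le C\tau\|U\|_\Omega\|V\|_\Omega.
\end{equation}
So $I_\phi \ge \frac12I_0$, which gives $\Lambda^{\ga}(M,[\hh]) > 0$. Comparison of Rayleigh quotients gives $\lambda_1(-\Delta_{g^+}) \ge \frac{n^2}{4} - C\tau$. Thus \eqref{eq-hyp} holds.

Let $f \not\equiv 0$ be smooth, radial, nonincreasing and supported in $\{|x| \le \tau\}$. Suppose that \eqref{eq-ps} is solvable for a sequence $\tau \to 0$.
After scaling, there is then $U > 0$ of finite energy with $I_\phi(U,\Phi) = \int_{\mr^n}fu^{p-1}\Phi$ for all $\Phi$ of finite energy.
Near the support of $f$ the equation is the flat one, so $u$ is $C^1$ there by \cite[Section 2]{JLX}.
Put $U_\lambda = \lambda^mU(\lambda\,\cdot)$. A change of variables gives $I_{\phi(\lambda\,\cdot)}(U_\lambda,U) = I_\phi(U,U_{1/\lambda})$, and so
\[\big(I_{\phi(\lambda\,\cdot)} - I_\phi\big)(U_\lambda,U) = \int_{\mr^n}fu^{p-1}(u_{1/\lambda} - u_\lambda).\]
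Dividing by $\lambda - 1$ and letting $\lambda \to 1$, we obtain
\begin{equation}\label{eq-Poho}
\tau\,I'_\phi[z\cdot\nabla\psi](U) = -2\int_{\mr^n}fu^{p-1}(mu + x\cdot\nabla u) = \frac2p\int_{\mr^n}(x\cdot\nabla f)u^p \le 0.
\end{equation}

Let $U^0$ solve $I_0(U^0,\cdot) = I_\phi(U,\cdot)$. By \cite{CS}, $U^0(\cdot,t) = c\,G(\cdot,t)*(fu^{p-1})$ with $c = c(n,\ga) > 0$.
Hence, with $\mu = c\int_{\mr^n}fu^{p-1}$, we have $U^0/\mu \to G$ in $C^1(\Omega)$ as $\tau \to 0$.
Since $I_\phi(U-U^0,\cdot) = (I_0 - I_\phi)(U^0,\cdot)$, \eqref{eq-pert} gives $\|U-U^0\|_\Omega \le C\tau\|U^0\|_\Omega$. Thus $\|U/\mu - G\|_\Omega \to 0$.
Dividing \eqref{eq-Poho} by $\tau\mu^2$ and passing to the limit gives $I'_0[z\cdot\nabla\psi](G) \le 0$, which contradicts \eqref{eq-mass}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Almaraz, \emph{An existence theorem of conformal scalar-flat metrics on manifolds with boundary}, Pacific J. Math. \textbf{248} (2010), 1--22.

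\bibitem{Au} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{Br} S. Brendle, \emph{Convergence of the Yamabe flow in dimension 6 and higher}, Invent. Math. \textbf{170} (2007), 541--576.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{Cs} J. S. Case, \emph{Some energy inequalities involving fractional GJMS operators}, Anal. PDE \textbf{10} (2017), 253--280.

\bibitem{CG} S.-Y. A. Chang and M. d. M. Gonz\'alez, \emph{Fractional Laplacian in conformal geometry}, Adv. Math. \textbf{226} (2011), 1410--1432.

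\bibitem{DL} O. Druet and P. Laurain, \emph{Stability of the Poho\v{z}aev obstruction in dimension 3}, J. Eur. Math. Soc. \textbf{12} (2010), 1117--1149.

\bibitem{Es} J. F. Escobar, \emph{Conformal metrics with prescribed mean curvature on the boundary}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 559--592.

\bibitem{ES} J. F. Escobar and R. Schoen, \emph{Conformal metrics with prescribed scalar curvature}, Invent. Math. \textbf{86} (1986), 243--254.

\bibitem{GQ} M. d. M. Gonz\'alez and J. Qing, \emph{Fractional conformal Laplacians and fractional Yamabe problems}, Anal. PDE \textbf{6} (2013), 1535--1576.

\bibitem{GW} M. d. M. Gonz\'alez and M. Wang, \emph{Further results on the fractional Yamabe problem: the umbilic case}, J. Geom. Anal. \textbf{28} (2018), 22--60.

\bibitem{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

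\bibitem{JLX} T. Jin, Y. Y. Li and J. Xiong, \emph{On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions}, J. Eur. Math. Soc. \textbf{16} (2014), 1111--1171.

\bibitem{Kim} S. Kim, \emph{Conformal metrics with prescribed fractional scalar curvature on conformal infinities with positive fractional Yamabe constants}, arXiv:1707.01929.

\bibitem{KMW} S. Kim, M. Musso and J. Wei, \emph{Existence theorems of the fractional Yamabe problem}, Anal. PDE \textbf{11} (2018), 75--113.

\bibitem{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{LWZ} Y. Li, Y. Wu and J. Zhou, \emph{Counterexamples to prescribed scalar curvature in the null case}, arXiv:2610.18432.

\bibitem{Li} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

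\bibitem{Ma1} F. C. Marques, \emph{Existence results for the Yamabe problem on manifolds with boundary}, Indiana Univ. Math. J. \textbf{54} (2005), 1599--1620.

\bibitem{Ma2} F. C. Marques, \emph{Conformal deformations to scalar-flat metrics with constant mean curvature on the boundary}, Comm. Anal. Geom. \textbf{15} (2007), 381--405.

\bibitem{SS} J. Shen and H. Sheng, \emph{Conformal scalar-flat metrics with prescribed boundary mean curvature}, arXiv:2410.06302.

\end{thebibliography}
\end{document}
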